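\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pure infiniteness for algebraic dynamical systems]{On pure infiniteness and simplicity for irreversible algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stammeier's theorem that the universal C*-algebra of a minimal irreversible algebraic dynamical system is purely infinite and simple whenever the group acts amenably on the spectrum of the diagonal. The proof starts from the defining relations and consists of repeated compression by the generating isometries. It needs neither a semigroup crossed product nor a groupoid model. We also recover the conclusion that the algebra is a UCT Kirchberg algebra.
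\end{abstract}

\maketitle

\section*{Introduction}
\noindent Let $\theta$ be an action of a free abelian monoid $P$ on a countably infinite group $G$ by injective endomorphisms. The affine maps $k \mapsto g\theta_p(k)$ of $G$ induce isometries on $\ell^2(G)$. If the endomorphisms are independent, as $\times 2$ and $\times 3$ are on $\Z$, these isometries obey a short list of relations, which defines a universal C*-algebra $\CO[G,P,\theta]$. The range projections of the isometries generate a commutative subalgebra $\CD$, and $G$ acts on its spectrum by an action $\hat{\tau}$. The system is called minimal if the subgroups $\theta_p(G)$ intersect trivially.

For a single endomorphism, simplicity of this algebra was first studied by Ilan Hirshberg, see \cite{Hir}. Joachim Cuntz and Anatoly Vershik obtained UCT Kirchberg algebras from endomorphisms of abelian groups with finite cokernel, and Felipe Vieira dealt with infinite cokernels, see \cite{CV,Vie}. The general result is due to Nicolai Stammeier, see \cite[Theorem~3.26 and Corollary~3.28]{Sta}:

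\begin{theorem*}
Let $(G,P,\theta)$ be a minimal irreversible algebraic dynamical system with amenable $\hat{\tau}$. Then $\CO[G,P,\theta]$ is purely infinite and simple. Moreover, it is a unital UCT Kirchberg algebra.
\end{theorem*}

\noindent The proof in \cite{Sta} has three laborious parts. A faithful expectation onto $\CD$ is obtained by writing $\CO[G,P,\theta]$ as a semigroup crossed product and decomposing it, see \cite[Proposition~3.18 and Appendix~A]{Sta}. A projection on which a given element of $\CD$ attains its norm is constructed in \cite[Lemmas~3.8, 3.24 and 3.25]{Sta}. Finally, this projection is shrunk so as to remove finitely many off-diagonal terms simultaneously. This requires a study of the fibres of the maps $k \mapsto \theta_q(k)\theta_p(k)^{-1}$ and the avoidance result \cite[Lemma~1.16]{Sta}.

Later treatments cover more systems by means of more theory. Nathan Brownlowe and Stammeier identify $\CO[G,P,\theta]$ with a boundary quotient, using B.~H.~Neumann's covering lemma, and apply Charles Starling's results on tight groupoids, see \cite{BS,Star}. Boundary quotients can also be handled as partial crossed products, see \cite{CL,Li,LS}. Chris Bruce and Xin Li treat general algebraic actions through groupoid models, see \cite{BL}. Each of these routes identifies the algebra with a model and then invokes general criteria for simplicity and pure infiniteness. For related results on full semigroup C*-algebras, see \cite{BLS}.

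In this paper we work only with the compressions $x \mapsto v^*xv$ by the generating isometries, and prove two things about them:
\begin{enumerate}[1)]
\item Every non-zero positive element of $\CD$ has an invertible compression.
\item Every compression of an off-diagonal monomial can be compressed further to $0$.
\end{enumerate}
The elements satisfying 2) approximately form a closed subspace. Hence one monomial is treated at a time, and it suffices to find a single point at which two affine maps differ. By amenability, each non-zero positive element is congruent modulo this subspace to a non-zero positive element of $\CD$, so it has an invertible compression too. The congruence comes from lifting along a surjection, so no algebra has to be identified with a model.

The plan of compressing an element to its expectation is that of Cuntz \cite{Cun}, as in \cite{CV,Sta}, and its counterpart for topologically free actions is in \cite{AS}. Statement 1) is a form of \cite[Lemma~3.8]{Sta}. We take from \cite{Sta} the distinction between finite and infinite index in its proof, as well as the use of two successive expectations. Behind 2) is the separation condition of Marcelo Laca and Camila Sehnem, see \cite[Theorem~6.18]{LS}, and the link between minimality and topological freeness is also present in \cite{BS,BL}. Our contribution is the short direct proof, which uses no result from these papers.

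Section~1 contains the definitions and the rules of computation. Pure infiniteness and simplicity are proved in Section~2. In Section~3 we add nuclearity and the UCT, which rest on the theorems of Claire Anantharaman-Delaroche and Jean-Louis Tu just as in \cite{Sta}.

\section{Irreversible algebraic dynamical systems and their C*-algebras}
\noindent We begin by recalling the setting of \cite{Sta} and rewriting the relations in a form suited to compressions. For elements $p,q$ of a free abelian monoid, $p \wedge q$ denotes their greatest common divisor.

\begin{definition}\label{def:system}
An \emph{irreversible algebraic dynamical system} $(G,P,\theta)$ consists of a countably infinite discrete group $G$, a countably generated free abelian monoid $P$, and an action $\theta$ of $P$ by injective endomorphisms of $G$ such that
\begin{equation}\label{eq:ind}
\theta_p(G) \cap \theta_q(G) = \theta_{pq}(G) \quad\Longleftrightarrow\quad p \wedge q = 1_P.
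\end{equation}
It is \emph{minimal} if $\bigcap_{p \in P}\theta_p(G) = \{1_G\}$.
\end{definition}

\noindent We fix such a system. The \emph{index} of $p \in P$ is $[G:\theta_p(G)]$, which is multiplicative in $p$. Whenever a pair $p,q \in P$ is given, we write $p' = (p \wedge q)^{-1}p$ and $q' = (p \wedge q)^{-1}q$.

\begin{definition}\label{def:algebra}
The C*-algebra $\CO = \CO[G,P,\theta]$ is universal for a unitary representation $u$ of $G$ and an isometric representation $s$ of $P$ satisfying
\[\begin{array}{ll}
\text{(CNP 1)} & s_pu_g = u_{\theta_p(g)}s_p,\\[2mm]
\text{(CNP 2)} & s_p^*u_gs_q = \begin{cases} u_{g_1}s_{q'}s_{p'}^*u_{g_2} & \text{if } g = \theta_p(g_1)\theta_q(g_2),\\ 0 & \text{if } g \notin \theta_p(G)\theta_q(G),\end{cases}\\[6mm]
\text{(CNP 3)} & \sum_{[g] \in G/\theta_p(G)} u_gs_ps_p^*u_g^* = 1 \quad\text{if $p$ has finite index.}
\end{array}\]
\end{definition}

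\begin{remark}\label{rem:nontrivial}
The algebra $\CO$ is neither $0$ nor $\C$, because the operators $U_g\xi_k = \xi_{gk}$ and $S_p\xi_k = \xi_{\theta_p(k)}$ on $\ell^2(G)$ satisfy the relations. Only the first case of (CNP 2) needs comment. By (CNP 1) it reduces to $S_{p'}^*S_{q'} = S_{q'}S_{p'}^*$. To get this, note that $S_{p'}S_{p'}^*S_{q'}S_{q'}^* = S_{p'q'}S_{p'q'}^*$ by \eqref{eq:ind}, and multiply by $S_{p'}^*$ on the left and $S_{q'}$ on the right.
\end{remark}

\noindent Let $M = G \rtimes_\theta P$ be the monoid with product $(g,p)(h,q) = (g\theta_p(h),pq)$. It is right cancellative. For $a = (g,p) \in M$ and $x \in \CO$, set
\[v_a = u_gs_p, \qquad e_a = v_av_a^*, \qquad \Phi_a(x) = v_a^*xv_a.\]
By (CNP 1) we have $v_av_b = v_{ab}$. Thus the \emph{compressions} $\Phi_a$ are unital positive contractions with $\Phi_{ab} = \Phi_b \circ \Phi_a$. The \emph{diagonal} $\CD$ is the C*-algebra generated by the projections $e_a$.

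\begin{lemma}\label{lem:rules}
Let $a = (g,p)$ and $b = (h,q)$ be elements of $M$.
\begin{enumerate}[(i)]
\item If $g\theta_r(G) \neq h\theta_r(G)$ for a common divisor $r$ of $p$ and $q$, then $v_a^*v_b = 0$.
\item If $v_a^*v_b \neq 0$, there are $a' \in G \times \{p'\}$ and $b' \in G \times \{q'\}$ with
\[ab' = ba', \qquad v_a^*v_b = v_{b'}v_{a'}^*, \qquad \Phi_a(e_b) = e_{b'}, \qquad e_ae_b = e_{ab'}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (CNP 2) to $v_a^*v_b = s_p^*u_{g^{-1}h}s_q$. Part (i) follows from $\theta_p(G)\theta_q(G) \subset \theta_r(G)$. In (ii) we have $g^{-1}h = \theta_p(g_1)\theta_q(g_2)$ for some $g_1,g_2 \in G$. Then $a' = (g_2^{-1},p')$ and $b' = (g_1,q')$ satisfy the first two identities, which imply the other two.
\end{proof}

\noindent It follows that the monomials $v_av_b^*$ span a dense $*$-subalgebra of $\CO$. Since $e_ae_b$ is always self-adjoint, $\CD$ is commutative, and so each $\Phi_a$ restricts to a unital $*$-endomorphism of $\CD$. Conjugation by the $u_g$ permutes the $e_a$. This defines an action $\tau$ of $G$ on $\CD$, and hence an action $\hat{\tau}$ on the spectrum $G_\theta$ of $\CD$.

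\section{Pure infiniteness and simplicity}
\noindent In this section we examine the effect of compressions, first on the diagonal and then on the off-diagonal monomials. The theorem follows by combining the two. We will use throughout that an estimate $\Phi_t(x) \geq \delta 1$ or $\|\Phi_t(x)\| < \varepsilon$ persists when $t$ is replaced by any element of $tM$.

\begin{lemma}\label{lem:diagonal}
For every non-zero positive $d \in \CD$, there are $a \in M$ and $\delta > 0$ with $\Phi_a(d) \geq \delta 1$.
\end{lemma}
\begin{proof}
Let $\delta = \|d\|/2$. Evaluation at the $e_b$ embeds $G_\theta$ in $\{0,1\}^M$, so the open set where $d > \delta$ contains a non-empty cylinder set. As a non-zero product of projections $e_b$ is again of this form, we get $d \geq \delta f$ for a non-zero projection
\[f = e_b\prod_{i=1}^n (1-e_{(h_i,q_i)}).\]
It suffices to turn $f$ into $1$ by successive compressions. By Lemma~\ref{lem:rules}~(ii), $\Phi_{(g,p)}$ either deletes the factor $1-e_{(h_i,q_i)}$ or replaces it by a factor of the same form, with $q_i$ divided by $p \wedge q_i$. We keep the notation $f,n,h_i,q_i$ after each of the following steps.

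First, apply $\Phi_b$. This deletes $e_b$, and the result is non-zero since $f \leq e_b$.

Next, let $p$ be the product of the generators of finite index occurring in $q_1\cdots q_n$, counted with multiplicity. By (CNP 3), there is $g \in G$ with $fe_{(g,p)} \neq 0$. Apply $\Phi_{(g,p)}$. Then $f$ is still non-zero, and all generators dividing the $q_i$ have infinite index. No $q_i$ equals $1_P$, because $1-e_{(h,1_P)} = 0$.

Finally, if $n > 0$, take a generator $r$ dividing $q_1$. It has infinite index, so there is $g \notin \bigcup_{i=1}^n h_i\theta_r(G)$. By Lemma~\ref{lem:rules}~(i), $\Phi_{(g,r)}$ deletes each factor for which $r$ divides $q_i$, and the surviving factors keep their $q_i$. This step lowers $n$ and can be repeated until $n = 0$, that is, $f = 1$.
\end{proof}

\begin{definition}\label{def:negligible}
An element $x \in \CO$ is \emph{negligible} if $\inf_{c \in M}\|\Phi_{tc}(x)\| = 0$ for every $t \in M$. The set of negligible elements is denoted by $\CN$.
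\end{definition}

\noindent The set $\CN$ is a linear subspace: given $x,y \in \CN$, compress until $x$ is small and then continue until $y$ is small. It is closed because compressions are contractive.

\begin{lemma}\label{lem:offdiagonal}
If $(G,P,\theta)$ is minimal, then $v_av_b^* \in \CN$ for all $a \neq b$ in $M$.
\end{lemma}
\begin{proof}
We first note that $\theta_p = \theta_q$ implies $p = q$. Indeed, cancelling $\theta_{p \wedge q}$ gives $\theta_{p'} = \theta_{q'}$. The left side of \eqref{eq:ind} holds for $(p',q')$, hence also for $(p',p')$ and $(q',q')$. Thus $p' = q' = 1_P$.

Now let $t \in M$. If $v_b^*v_t = 0$, then $\Phi_t(v_av_b^*) = 0$. Otherwise, Lemma~\ref{lem:rules}~(ii) provides $c \in M$ with $bc \in tM$. The elements $ac = (g,p)$ and $bc = (h,q)$ are distinct, so there is $k \in G$ with $g\theta_p(k) \neq h\theta_q(k)$: take $k = 1_G$ if $g \neq h$, and use $\theta_p \neq \theta_q$ otherwise. By minimality, there is $r \in P$ with
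\begin{equation}\label{eq:separate}
g\theta_p(k)\theta_r(G) \neq h\theta_q(k)\theta_r(G).
\end{equation}
Put $m = c\,(k,r)$, so that $am = (g\theta_p(k),pr)$ and $bm = (h\theta_q(k),qr) \in tM$. Then $\Phi_{bm}(v_av_b^*) = v_{bm}^*v_{am} = 0$ by Lemma~\ref{lem:rules}~(i).
\end{proof}

\noindent We need two standard facts for the proof of the theorem.
\begin{enumerate}[(F1)]
\item If a discrete group $G$ acts amenably on a compact Hausdorff space $X$, then the full crossed product $C(X) \rtimes G$ equals the reduced one and is nuclear, see \cite{AD} or \cite[Theorem~4.3.4]{BO}. In particular, its canonical conditional expectation onto $C(X)$ is faithful.
\item A unital C*-algebra other than $0$ and $\C$ is purely infinite and simple if and only if, for every non-zero positive $x$, there is $w$ with $w^*xw = 1$, see \cite[Section~4.1]{Ror}.
\end{enumerate}

Let $L$ be the compact dual of the group $\Gamma = P^{-1}P$. By universality, $\gamma_\ell(u_gs_p) = \ell(p)u_gs_p$ defines a continuous action of $L$ on $\CO$. Averaging over $L$ gives a faithful conditional expectation $E_1$ onto the fixed point algebra $\CF$, called the \emph{core}. This map annihilates $v_{(g,p)}v_{(h,q)}^*$ for $p \neq q$ and fixes $v_{(g,p)}v_{(h,p)}^* = e_{(g,p)}u_{gh^{-1}}$. Hence the inclusion of $\CD$ and the representation $u$ induce a surjective $*$-homomorphism
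\[\pi\colon \CD \rtimes_\tau G \longrightarrow \CF.\]
We write $E_2\colon \CD \rtimes_\tau G \longrightarrow \CD$ for the canonical conditional expectation.

\begin{theorem}\label{thm:main}
Suppose that $(G,P,\theta)$ is minimal and that $\hat{\tau}$ is amenable. Then $\CO[G,P,\theta]$ is purely infinite and simple.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:offdiagonal}, the closed subspace $\CN$ contains $v_{(g,p)}v_{(h,q)}^*$ for $p \neq q$, and $e_au_g = v_av_{(g^{-1},1_P)a}^*$ for $g \neq 1_G$. By linearity and continuity,
\begin{equation}\label{eq:congruence}
x - E_1(x) \in \CN \quad\text{and}\quad \pi(y) - E_2(y) \in \CN
\end{equation}
for all $x \in \CO$ and $y \in \CD \rtimes_\tau G$.

Let $x \in \CO$ be positive and non-zero, and choose $y \geq 0$ with $\pi(y) = E_1(x)$. Both $E_1$ and $E_2$ are faithful, the latter by (F1), so $d = E_2(y)$ is positive and non-zero. By \eqref{eq:congruence}, $x-d$ is negligible. Take $a$ and $\delta$ for $d$ from Lemma~\ref{lem:diagonal}, and then $t \in aM$ with $\|\Phi_t(x-d)\| < \delta/2$. We obtain
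\[v_t^*xv_t = \Phi_t(d) + \Phi_t(x-d) \geq \tfrac{\delta}{2}\,1.\]
Thus $w = v_t(v_t^*xv_t)^{-1/2}$ satisfies $w^*xw = 1$. Now Remark~\ref{rem:nontrivial} and (F2) complete the proof.
\end{proof}

\section{Nuclearity and the UCT}
\noindent It remains to show that $\CO$ lies in the class $\CU$ of separable nuclear C*-algebras satisfying the UCT. As in \cite[Proposition~3.20]{Sta}, we deduce this from the corresponding property of the core, but we pass from $\CF$ to $\CO$ by the familiar duality argument for gauge actions. The following results are used.
\begin{enumerate}[(F1),start=3]
\item If a countable group $G$ acts amenably on a compact metrisable space $X$, then $C(X) \rtimes G$ satisfies the UCT, see \cite{Tu}.
\item The class $\CU$ is closed under stable isomorphism, countable inductive limits and crossed products by $\Z$, see \cite{RS} and \cite[Sections~22.3 and 23.10]{Bla}.
\item A separable C*-algebra is stably isomorphic to each of its full corners, see \cite{Bro}. It is also stably isomorphic to the double crossed product for any continuous action of a second countable locally compact abelian group and its dual action, see \cite{Tak}.
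\end{enumerate}

\begin{corollary}\label{cor:Kirchberg}
Under the assumptions of Theorem~\ref{thm:main}, $\CO[G,P,\theta]$ is a unital UCT Kirchberg algebra.
\end{corollary}
\begin{proof}
Suppose $y \geq 0$ and $\pi(y) = 0$. Then $E_2(y)$ is negligible by \eqref{eq:congruence}, hence zero by Lemma~\ref{lem:diagonal}, and so $y = 0$. Therefore $\CF \cong \CD \rtimes_\tau G$, which belongs to $\CU$ by (F1) and (F3).

Let $B = \CO \rtimes_\gamma L$, with implementing unitaries $\lambda_\ell$. The elements $z_n = \int_L \overline{\ell(n)}\lambda_\ell\,d\ell$, $n \in \Gamma$, are mutually orthogonal projections in $B$ that commute with $\CF$, and $B$ is the closed linear span of the sets $\CO z_n$. The relations $\lambda_\ell x = \gamma_\ell(x)\lambda_\ell$ and $\lambda_\ell z_n = \ell(n)z_n$ give
\[z_nxz_n = E_1(x)z_n \quad\text{and}\quad s_p^*z_{pn}s_p = z_n \qquad\text{for } x \in \CO,\ p \in P.\]
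Let $I_n$ be the closed ideal of $B$ generated by $z_n$. By the first identity, it has the full corner $z_nBz_n = \CF z_n \cong \CF$, so $I_n \in \CU$. By the second, $I_n \subset I_{pn}$. Thus the $I_n$ form a countable directed family with dense union, and $B \in \CU$. As $\Gamma$ is $\Z^k$ or $\bigoplus_\N \Z$, the algebra $B \rtimes_{\hat{\gamma}} \Gamma$ is built from $B$ by crossed products by $\Z$ and an inductive limit, so it lies in $\CU$. It is stably isomorphic to $\CO$ by (F5). Hence $\CO \in \CU$, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
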